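\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\rk{\operatorname{rk}}
\def\wid{\operatorname{wd}}

\title{\bf Counting Hamiltonian cycles with\\ Laguerre series in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product rule for Laguerre series counts Hamiltonian paths in a join of two graphs. We extend it to an arbitrary cut, using a number of variables proportional to the rank of the cut. It follows that in an $n$-vertex graph of clique-width $k$, the Hamiltonian cycles, the out-branchings with a given number of leaves, and the maximal matchings of a given size can be counted in time $n^{O(k)}$, with no $k$-expression supplied. This answers a question of Bergougnoux, Kant\'e and Kwon on minimum leaf out-branchings, and it removes the need for an expression from the optimal algorithms for Hamiltonian Cycle and Edge Dominating Set. We also decide Hamiltonicity in time $f(k)\,n^{O(k)}$ on graphs of rank-width $k$, where the known exponent was exponential in $k$.
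\end{abstract}

\section{Introduction}

In how many ways can one walk along the edges of an octahedron, visiting each vertex exactly once? The vertices fall into three opposite pairs. Give each pair the polynomial $t^2-2t$, multiply, and integrate:
\[\int_0^\infty e^{-t}(t^2-2t)^3\,dt=240.\]
This is an instance of Gessel's formula for words with no two equal adjacent letters \cite{GesselRook}. One variable is enough because any two vertices in different pairs are adjacent. We will see that a few more variables suffice for any graph that can be taken apart along cuts of small rank.

Let $G$ be a digraph without loops or multiple arcs, with a vertex set $V$ of size $n\geq2$ and adjacency matrix $A$. We regard a graph as a symmetric digraph. A {\it factorization} of $X\subseteq V$ is a set of disjoint directed paths covering $X$, where a single vertex counts as a path. The {\it restriction} of a factorization to a subset, or of a Hamiltonian cycle to a proper subset, is the factorization formed by the arcs inside that subset.

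Taylor \cite{Taylor} attaches a {\it Laguerre series} to a set of factorizations. In our setting his main theorem says that if $X_1$ and $X_2$ are joined by all possible arcs, then the Laguerre series of $X_1\cup X_2$ is the product of those of $X_1$ and $X_2$. A count is then obtained by applying a linear functional to a product of very simple series. We follow the same plan, with a product rule (Theorem~\ref{product}) that holds for every cut.

To state the results we need some measures of width. A {\it $k$-expression} builds $G$ from single vertices with labels in $\{1,\ldots,k\}$ by three operations: taking a disjoint union, changing every label $i$ to $j$, and adding all arcs from label $i$ to a different label $j$ (in both directions, for graphs). The {\it clique-width} of $G$ is the least $k$ for which there is a $k$-expression. A {\it decomposition} of $V$ is a rooted binary tree whose leaves are the elements of $V$; we identify a node with the set of leaves below it. For a field $\F$, and with $\bar X=V\setminus X$, put
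\[\rho_\F(X)=\rk_\F A[X,\bar X]+\rk_\F A[\bar X,X].\]
The {\it width} of a decomposition is the maximum of $\rho_\F$ on its nodes, and $\wid_\F(G)$ is the least width of a decomposition. For a graph, $\wid_{\F_2}$ is twice the {\it rank-width} \cite{OS1} and $\wid_\Q$ is twice the {\it $\Q$-rank-width} \cite{OSV}. We have $\wid_{\F_2}\leq\wid_\Q$, and $\wid_\Q$ is at most twice the clique-width (Lemma~\ref{cw}).

Espelage, Gurski and Wanke \cite{EGW} decided Hamiltonicity in time $n^{O(k^2)}$ when a $k$-expression is given. Bergougnoux, Kant\'e and Kwon \cite{BKK} improved this to $n^{O(k)}$. Their algorithm discards most partial solutions, so it does not count. Fomin, Golovach, Lokshtanov and Saurabh \cite{FGLS} obtained the bound $n^{O(k)}$ for Max Cut and Edge Dominating Set, again from a given expression. Unless the Exponential Time Hypothesis fails, none of these three problems can be solved in time $f(k)\,n^{o(k)}$ \cite{FGLS,FGLSZ}. Counting algorithms for maximal matchings and path matchings, polynomial for fixed $k$, are given in \cite{HU}.

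This work leaves three problems open. First, the known ways of finding an expression may use exponentially many labels \cite{OS1}, so that from the graph alone the running time becomes $n^{2^{O(k)}}$. Bergougnoux and Kant\'e \cite{BK} overcame this for Max Cut, but not for Hamiltonian Cycle or Edge Dominating Set. Second, Min Leaf Out-Branching asks for a spanning out-tree with as few leaves as possible. Ganian, Hlin\v{e}n\'y and Obdr\v{z}\'alek \cite{GHO1} solved it in polynomial time for each fixed $k$, and it is asked in \cite{BKK} whether the exponent can be brought down to $O(k)$. Third, for rank-width $k$ the best bound we know of for Hamiltonian Cycle is $n^{2^{O(k)}}$ \cite{GHO2,BKK}, even when a decomposition is given; see \cite{BKN} for the question of optimal running times under this parameter. We settle all three.

\begin{theorem}\label{main}
Let $k\geq1$, and let $G$ have clique-width at most $k$ or, more generally, $\wid_\Q(G)\leq 2k$. From $A$ alone one can compute in time $n^{O(k)}$
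\begin{enumerate}
\item[(a)] the number of Hamiltonian paths, and the number of cycles of each length;
\item[(b)] the number of spanning out-trees with each given number of leaves;
\item[(c)] if $G$ is a graph, the number of maximal matchings of each size, and hence the least size of an edge dominating set.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rankwidth}
There is a computable function $f$ such that, if $k\geq1$ and $\wid_{\F_2}(G)\leq k$, one can decide from $A$ alone in time $f(k)\,n^{O(k)}$ whether $G$ has a Hamiltonian cycle.
\end{theorem}

By the lower bounds above, these exponents have the optimal order for Hamiltonian Cycle and Edge Dominating Set, under the Exponential Time Hypothesis.

Section~2 proves the product rule and recovers Laguerre series from it. In Section~3 we turn the rule into an algorithm, which we apply to out-trees and cycles in Section~4 and to matchings in Section~5. Section~6 proves Theorem~\ref{rankwidth}. There we keep the factorizations but not the series, whose place is taken by a rounding argument.

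\section*{Acknowledgments}
Besides \cite{Taylor}, we borrow several ideas. Cancelling closed cycles between commuting and anticommuting variables is a standard device for self-avoiding walks \cite{BIS}. For Hamiltonian cycles it amounts to a formula of Goulden and Jackson \cite{GJ}, and Theorem~\ref{forest} is a form of the cancellation behind multivariable Lagrange inversion \cite{GesselLag}. Barvinok \cite{Barvinok} used polynomials in few variables to compute permanents and Hamiltonian sums of matrices of low rank, and Jumadildayev \cite{Jum} computes graph polynomials of cographs by means of operators. The use of rank over $\Q$ to bypass $k$-expressions comes from \cite{OSV,BK}. Section~6 uses representative families in the sense of \cite{BCKN}, and Lemma~\ref{fit} is a variant of the Euler trail argument in \cite{BKK}.

\section{Laguerre series and the product rule}

For a finite set $X$, let $R(X)$ be the $\Q$-algebra with five generators for each $v\in X$: central variables $y_v,z_v,w_v$, and variables $\eta_v,\zeta_v$ that all anticommute with one another. To differentiate a monomial with respect to an anticommuting variable, move that variable to the far left, recording the sign, and delete it. A polynomial is {\it even} if each of its monomials has an even number of anticommuting variables. Even polynomials are central.

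For $u,v\in X$, and for a matrix $C$ indexed by $X$, define
\[D_{uv}=\partial_{z_u}\partial_{y_v}+\partial_{\eta_v}\partial_{\zeta_u}+\partial_{w_u}\partial_{w_v},
\qquad \Delta_C=\sum_{u,v}C_{uv}D_{uv}.\]
The operators $D_{uv}$ commute with each other, preserve evenness and lower the degree, so $e^{\Delta_C}$ is defined on $R(X)$. The variables $w_v$ will not be needed until Section~5.

\begin{definition}
Suppose an even polynomial $f_v\in R(\{v\})$ is given for each $v\in V$. The {\it series} of $X\subseteq V$ is
\[F_X=e^{\Delta_{A[X,X]}}\prod_{v\in X}f_v .\]
For $F\in R(V)$, we write $\Phi(F)$ for the constant term of $e^{\Delta_A}F$.
\end{definition}

Thus $\Phi(\prod_v f_v)$ is the constant term of $F_V$. The first example explains the choice of $D_{uv}$. Put $t_{ab}=y_az_b+\eta_a\zeta_b$. For a factorization $P$, let $t_P$ be the product over its paths of $t_{ab}$, where $a$ is the first vertex of the path and $b$ is the last.

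\begin{lemma}\label{paths}
If $f_v=t_{vv}$ for all $v$, then $F_X=\sum_P t_P$, where the sum is over the factorizations of $X$.
\end{lemma}
\begin{proof}
For $a\neq v$ and $b\neq u$ we have
\begin{equation}\label{signs}
\partial_{\eta_v}\partial_{\zeta_u}(\eta_a\zeta_u\,\eta_v\zeta_b)=\eta_a\zeta_b,
\qquad \partial_{\eta_v}\partial_{\zeta_u}(\eta_v\zeta_u)=-1 .
\end{equation}
Hence $D_{uv}(t_{au}t_{vb})=t_{ab}$ and $D_{uv}t_{vu}=1-1=0$. So if $u$ ends one path of $P$ and $v$ begins another, then $D_{uv}t_P=t_{P'}$, where $P'$ is $P$ with the arc $uv$ added. In every other case $D_{uv}t_P=0$. In particular $D_{uv}^2t_P=0$, so the exponential acts as $\prod_{u,v\in X}(1+A_{uv}D_{uv})$. Expanding this product gives the claim.
\end{proof}

The series $F_X$ has far too many terms to write down, but the rest of the graph sees only a small part of it. Let $B$ be a matrix with rows indexed by $X$ and columns indexed by a set $I$. For $F\in R(X)$, let $F|_B\in R(I)$ be the result of substituting $y_v\mapsto\sum_iB_{vi}y_i$, and likewise for $z,w,\eta,\zeta$. Clearly $(F|_B)|_E=F|_{BE}$.

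\begin{lemma}\label{chain}
For every matrix $C$ indexed by $I$, we have $(\Delta_{BCB^T}F)|_B=\Delta_C(F|_B)$.
\end{lemma}
\begin{proof}
For each of the five kinds of variable $\xi$ we have $\partial_{\xi_i}(F|_B)=(\sum_vB_{vi}\partial_{\xi_v}F)|_B$, since the two sides agree on generators and obey the same Leibniz rule. Using this twice gives $D_{ij}(F|_B)=(\sum_{u,v}B_{ui}B_{vj}D_{uv}F)|_B$. Now multiply by $C_{ij}$ and sum.
\end{proof}

\begin{theorem}\label{product}
Let $X$ be the disjoint union of $X_1$ and $X_2$, and suppose that
\[A[X_1,X_2]=B_1MB_2^T,\qquad A[X_2,X_1]=B_2M'B_1^T.\]
Put $B=\left(\begin{smallmatrix}B_1&0\\0&B_2\end{smallmatrix}\right)$ and $C=\left(\begin{smallmatrix}0&M\\M'&0\end{smallmatrix}\right)$. Then
\[F_X|_B=e^{\Delta_C}\bigl(F_{X_1}|_{B_1}\cdot F_{X_2}|_{B_2}\bigr),\]
where the two factors are written in disjoint sets of variables.
\end{theorem}
\begin{proof}
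The matrix $A[X,X]$ is the sum of $BCB^T$ and its two diagonal blocks. The three corresponding operators commute, and the operator of each diagonal block involves only the variables of that block. Therefore $F_X=e^{\Delta_{BCB^T}}(F_{X_1}F_{X_2})$. Apply Lemma~\ref{chain}.
\end{proof}

Let us see where the Laguerre polynomials are. Take $f_v=t_{vv}$, and substitute in $F_X$ by a single column of ones. By Lemma~\ref{paths} we get the polynomial $g_X(t)=\sum_Pt^{|P|}$ in $t=yz+\eta\zeta$. The operator $\delta=\partial_z\partial_y+\partial_\eta\partial_\zeta$ acts on polynomials in $t$ as $t\,d^2/dt^2$, so for $m\geq1$
\[e^{-\delta}t^m=m!\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\frac{t^{m-j}}{(m-j)!}=(-1)^m\,m!\,L_m^{(-1)}(t).\]
Hence $e^{-\delta}g_X$ is the Laguerre series of \cite{Taylor}, the factor $m!$ counting the orderings of $m$ paths. If all arcs between $X_1$ and $X_2$ are present, we may take $B_1,B_2$ to be columns of ones and $M=M'=(1)$. Then $C$ is the all-ones matrix minus the identity, and Theorem~\ref{product} and Lemma~\ref{chain} give
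\[e^{-\delta}g_X=(e^{-\delta}g_{X_1})(e^{-\delta}g_{X_2}).\]
This is Taylor's rule. For two opposite vertices of the octahedron, $g_X=t^2$ and $e^{-\delta}g_X=t^2-2t$.

\section{Computing the series}

We first need a good decomposition.

\begin{lemma}\label{cw}
If $G$ has clique-width at most $k$, then $\wid_\Q(G)\leq2k$.
\end{lemma}
\begin{proof}
The disjoint unions in a $k$-expression form a decomposition. Let $X$ be the vertex set of a subexpression. Two vertices of $X$ that have the same label in that subexpression are treated alike from then on. So $A[X,\bar X]$ has at most $k$ distinct rows, and $A[\bar X,X]$ has at most $k$ distinct columns.
\end{proof}

A {\it connectivity function} on $V$ is an integer-valued submodular function $\rho$ on the subsets of $V$ with $\rho(X)=\rho(\bar X)$ and $\rho(\emptyset)=0$. Each $\rho_\F$ is one, by the standard inequality
\[\rk A[X,Y]+\rk A[X',Y']\geq\rk A[X\cup X',Y\cap Y']+\rk A[X\cap X',Y\cup Y'].\]

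\begin{theorem}[Oum and Seymour \cite{OS2}]\label{os}
Given a connectivity function $\rho$ on an $n$-element set and an integer $k\geq1$, one can find a decomposition with $\rho\leq k$ on every node, or determine that there is none, using $n^{O(k)}$ operations and evaluations of $\rho$.
\end{theorem}

The trees in \cite{OS2} are unrooted; subdividing an edge provides a root. By trying $k=1,2,\ldots$ in turn, we do not need to know the width in advance.

\begin{theorem}\label{compute}
Suppose $k\geq1$ and $\wid_\Q(G)\leq k$. Let each $f_v$ be even of degree at most $d$, where $d\geq1$, with integer coefficients of at most $b$ bits. Then $\Phi(\prod_vf_v)$ can be computed in time $(nd)^{O(k)}b^{O(1)}$.
\end{theorem}
\begin{proof}
Find a decomposition of width at most $k$ by Theorem~\ref{os}. For a node $X$, consider the columns of $A[X,\bar X]$ together with those of $A[\bar X,X]^T$. Choose among them a basis for their span, and let $B_X$ be the matrix formed by this basis. It has at most $k$ columns. We compute $F_X|_{B_X}$ for every node, working upward. At a leaf, $F_{\{v\}}=f_v$. At the root, $B_V$ has no columns, so $F_V|_{B_V}$ is the constant term that we want.

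Let $X$ have children $X_1$ and $X_2$, and write $B_i=B_{X_i}$. The columns of $A[X_1,X_2]$ lie in the column space of $B_1$, and the columns of its transpose lie in that of $B_2$. So $A[X_1,X_2]=B_1MB_2^T$ for a matrix $M$ that we can find by linear algebra, and similarly we find $M'$. Theorem~\ref{product} now gives $F_X|_B$. Next, the part in $X_i$ of any column of $B_X$ lies in the column space of $B_i$, because $\bar X\subseteq\bar X_i$. Thus $B_X=BE$ for some matrix $E$, and $F_X|_{B_X}=(F_X|_B)|_E$.

All the polynomials in this step have degree at most $nd$ in at most $6k$ commuting and $4k$ anticommuting variables. There are at most $N=(nd+1)^{6k}2^{4k}$ monomials of this kind. The product, the exponential and the substitution therefore take $N^{O(1)}$ arithmetic operations.

It remains to bound the size of the numbers. Measure a polynomial by the sum of the absolute values of its coefficients. Then $\prod_{v\in X}f_v$ has size at most $(4(d+1)^32^b)^n$. Each of the at most $nd$ applications of $\Delta_{A[X,X]}$ multiplies the size by at most $3n^2(nd)^2$, and substituting by $B_X$ multiplies it by at most $n^{nd}$. All denominators divide $(nd)!$. So the coefficients of the stored polynomials $F_X|_{B_X}$ have $(ndb)^{O(1)}$ bits, whatever the depth of $X$. The entries of $M$, $M'$ and $E$ solve linear systems with entries $0$ and $1$, so they have a common denominator and numerators of $n^{O(1)}$ bits. Each term arising within a step is a product of two stored coefficients and $O(nd)$ of these entries and small integers, divided by a factorial at most $(nd)!$. Hence the intermediate numbers also have $(ndb)^{O(1)}$ bits.
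\end{proof}

Below, the $f_v$ will have factorial denominators and will depend polynomially on one or two parameters, with all degrees bounded by a polynomial in $n$. We clear the denominators, give the parameters small integer values, and interpolate. In this way we obtain $\Phi(\prod_vf_v)$, as a polynomial in the parameters, in time $n^{O(k)}$.

\section{Out-trees and cycles}

An {\it out-forest} is a set $T$ of arcs that contains no directed cycle and has at most one arc entering each vertex. Its {\it roots} are the vertices with no entering arc, and we write $d_T(v)$ for the number of its arcs leaving $v$. A spanning out-tree is an out-forest with one root, and its {\it leaves} are the vertices with $d_T(v)=0$. The next formula allows an arbitrary weight on each out-degree.

\begin{theorem}\label{forest}
Given weights $r_v$ and $c_{v,j}$ for $v\in V$ and $0\leq j\leq n$, put
\[\varphi_v(z)=\sum_{j=0}^nc_{v,j}\frac{z^j}{j!},\qquad
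f_v=(r_v+y_v)\,\varphi_v(z_v)+\eta_v\zeta_v\,\varphi_v'(z_v).\]
Then
\[\Phi\Bigl(\prod_vf_v\Bigr)=\sum_T\ \prod_{v\text{ a root of }T}r_v\ \prod_{v\in V}c_{v,d_T(v)},\]
where the sum is over the out-forests of $G$.
\end{theorem}
\begin{proof}
Expand the product, and let $S$ be the set of vertices at which we choose the term containing $\eta_v\zeta_v$. The commuting and the anticommuting variables can be treated separately, and their contributions multiply.

The anticommuting part is $\prod_{v\in S}\eta_v\zeta_v$. To reach a constant we must remove each of these variables exactly once. So we must choose a set of arcs that covers $S$ by disjoint directed cycles. By \eqref{signs}, each cycle contributes a factor $-1$.

For the commuting part, put $L_v=\sum_uA_{uv}\partial_{z_u}$. The operator to be applied is $\exp(\sum_v\partial_{y_v}L_v)$, and the result is the value at $z=0$ of
\[\prod_{v\notin S}(r_v+L_v)\ \Bigl[\ \prod_{u\notin S}\varphi_u(z_u)\prod_{u\in S}\varphi_u'(z_u)\Bigr].\]
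Thus each $v\notin S$ either becomes a root, with weight $r_v$, or chooses an entering arc $uv$ and differentiates $\varphi_u$ once. A vertex $u\in S$ has one more outgoing arc, on its cycle, and $\varphi_u$ has been differentiated once more. In both cases $u$ receives the weight $c_{u,j}$, where $j$ is the total number of chosen arcs leaving $u$.

We have obtained a sum over all sets $T$ of arcs with at most one arc entering each vertex, each taken together with a subset of its directed cycles. These cycles are automatically disjoint. The weight is the one in the statement, multiplied by $-1$ for each cycle in the subset. The sum over subsets vanishes unless $T$ has no cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
By Lemma~\ref{cw} and Theorem~\ref{compute}, we only have to choose the weights. Fix a vertex $s$, and let $r_s=1$ and $r_v=0$ for $v\neq s$. The sum in Theorem~\ref{forest} is then over the spanning out-trees rooted at $s$.

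For (b), take $c_{v,0}=x$ and $c_{v,j}=1$ for $j\geq1$. The coefficient of $x^\ell$ counts the trees with $\ell$ leaves, and we sum over $s$. The case $\ell=1$ gives the directed Hamiltonian paths.

For cycles, take $c_{v,0}=A_{vs}$, $c_{v,1}=1$ and $c_{v,j}=0$ for $j\geq2$. Now $\Phi(\prod_vf_v)$ counts the Hamiltonian paths from $s$ whose last vertex has an arc to $s$; these correspond to the directed Hamiltonian cycles. For $W\subseteq V$, the value $\Phi(\prod_{v\in W}f_v)$ involves only the arcs inside $W$. So for $\ell\geq2$, the coefficient of $x^\ell$ in $\Phi(\prod_v(1+xf_v))$ is the number of directed cycles of length $\ell$ through $s$. Sum over $s$ and divide by $\ell$. In a graph, divide the numbers of Hamiltonian paths and of cycles of length at least $3$ by $2$.
\end{proof}

Other choices of weights cost nothing more.

\begin{corollary}
Let $G$ be a graph of clique-width at most $k$, and let a set $K_v$ of allowed degrees be given for each vertex $v$. The spanning trees in which every $v$ has its degree in $K_v$ can be counted in time $n^{O(k)}$.
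\end{corollary}
\begin{proof}
Orient each tree away from $s$. Let $c_{s,j}$ be the indicator of $j\in K_s$, and for $v\neq s$ let $c_{v,j}$ be the indicator of $j+1\in K_v$.
\end{proof}

\section{Maximal matchings}

Let $G$ be a graph. A matching $\mu$ is maximal exactly when the set $I_\mu$ of unmatched vertices spans no edge. Write $e(I)$ for the number of edges inside $I$. The variables $w$ will choose the matching, while $y$ and $z$ will record the powers of $e(I_\mu)$.

\begin{lemma}\label{moments}
Put $\mathcal E(t)=\sum_{i=0}^{n^2}t^i/i!$ and $f_v=xw_v+\mathcal E(qy_v)\,\mathcal E(z_v)$. For $0\leq j\leq n^2$, the coefficient of $x^{2m}q^j$ in $\Phi(\prod_vf_v)$ is
\[\frac{2^m}{j!}\sum_\mu\bigl(2e(I_\mu)\bigr)^j,\]
where the sum is over the matchings with $m$ edges.
\end{lemma}
\begin{proof}
Let $I$ be the set of vertices at which we choose the second term of $f_v$. Each edge appears twice in $\Delta_A$, so $\Phi(\prod_{v\notin I}w_v)$ is the sum of $2^{|\mu|}$ over the perfect matchings $\mu$ of $G-I$. This is multiplied by $\Phi(\prod_{v\in I}\mathcal E(qy_v)\mathcal E(z_v))$, whose coefficient of $q^j$ comes from the term $\frac1{j!}(\sum A_{uv}\partial_{z_u}\partial_{y_v})^j$. For $j\leq n^2$, every sequence of $j$ arcs inside $I$ contributes $q^j$, because the derivatives of $\mathcal E$ at $0$ up to order $n^2$ all equal $1$. There are $(2e(I))^j$ such sequences, and no other sequence contributes.
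\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
By Lemma~\ref{moments} and Theorem~\ref{compute}, we can compute $\sum_{|\mu|=m}p(2e(I_\mu))$ for any polynomial $p$ of degree at most $n^2$. Take $p(t)=\prod_{i=1}^{n^2}(1-t/i)$. Since $0\leq2e(I_\mu)\leq n^2$, the sum is the number of maximal matchings with $m$ edges. Finally, the least size of an edge dominating set equals the least size of a maximal matching \cite{YG}.
\end{proof}

\section{Rank-width}

A cut of rank $k$ over $\F_2$ can have rank exponential in $k$ over $\Q$, and then the series has too many variables. If we only ask whether a Hamiltonian cycle exists, we can instead keep a short list of factorizations at each node. In this section $f(k)$ denotes a computable function that may change from line to line.

Fix a nonempty proper subset $X$ of $V$ with $\rho_{\F_2}(X)\leq k$. A factorization $P$ of $X$ {\it fits} a factorization $Q$ of $\bar X$ if they are the two restrictions of some Hamiltonian cycle.

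Two vertices on the same side of the cut are in the same {\it class} if they have the same in-neighbours and the same out-neighbours on the other side. Each side has at most $2^k$ classes. Give each class $\kappa$ two {\it ports}, $\kappa^-$ and $\kappa^+$. A path from a vertex of $\kappa$ to a vertex of $\lambda$ {\it uses} the ports $\kappa^-$ and $\lambda^+$. For a factorization $P$ of $X$, let $p(i)$ be the number of its paths that use the port $i$, and let $\Gamma_P$ be the simple graph on the ports of $X$ that joins the two ports used by each path. Define $q$ and $\Gamma_Q$ in the same way.

Let $H$ be the following $0$--$1$ matrix, with a row for each port of $X$ and a column for each port of $\bar X$. Its entry at $(\kappa^+,\lambda^-)$ is $1$ if there are arcs from $\kappa$ to $\lambda$, its entry at $(\kappa^-,\lambda^+)$ is $1$ if there are arcs from $\lambda$ to $\kappa$, and all other entries are $0$. Then $H$ has rank at most $k$ over $\F_2$, and at most $L=2^{k+1}$ rows and columns. A {\it table} is a nonnegative integer matrix that vanishes wherever $H$ does. We view its support as a bipartite graph on the ports. We call a graph on the ports {\it linked} if all its edges lie in one component.

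\begin{lemma}\label{fit}
$P$ fits $Q$ if and only if there is a table $T$ with row sums $p$ and column sums $q$ such that the union of $\Gamma_P$, $\Gamma_Q$ and the support of $T$ is linked.
\end{lemma}
\begin{proof}
Given a Hamiltonian cycle, let $T$ count its arcs across the cut according to the ports they join. Conversely, given $T$, we can join the ends of the paths by arcs in the numbers that $T$ prescribes. This covers $V$ by disjoint cycles; do it with as few cycles as possible. Suppose two different cycles use the same port, say $\kappa^+$, through crossing arcs $uv$ and $u'v'$ with $u,u'\in\kappa$. Replacing these by $uv'$ and $u'v$ merges the two cycles and leaves $T$ unchanged, a contradiction. The same holds for a port $\kappa^-$. So each port is used by at most one cycle. Every edge of the union joins two ports used by the same cycle, and the union is linked, so there is only one cycle.
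\end{proof}

A table may have $4^k$ or more entries, each of size up to $n$. The next lemma shows that nearly all of them can be rounded. Call a number {\it round} if it has the form $a2^j$ with integers $0\leq a\leq4L^2$ and $0\leq j\leq\log_2n$. For an integer $1\leq t\leq n$, the largest round number $t'\leq t$ satisfies
\begin{equation}\label{round}
t'\geq1,\qquad t-t'\leq\frac{t}{2L^2}.
\end{equation}
Indeed, $t'=t$ if $t\leq4L^2$. Otherwise choose $j$ with $2L^2<t/2^j\leq4L^2$ and round down to a multiple of $2^j$.

\begin{lemma}\label{rounding}
Let $T$ be a table with entries at most $n$. Then there are tables $S$ and $U$, a set $I$ of at most $k$ rows and a set $J$ of at most $k$ columns such that
\begin{enumerate}
\item[(i)] $S+U$ has the same row and column sums as $T$;
\item[(ii)] $S$ has round entries and the same support as $T$;
\item[(iii)] every nonzero entry of $U$ lies in a row of $I$ or a column of $J$.
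\end{enumerate}
\end{lemma}
\begin{proof}
Go through the cells $e$ of the support of $T$ in weakly decreasing order of $T_e$, building a set $\Pi$ of {\it pivots}. We maintain the property that $\Pi$ is the only perfect matching of the square submatrix of $H$ on the rows and columns of $\Pi$. If $e$ shares a row or column with a pivot already chosen, skip it. Otherwise add $e$ to $\Pi$ if this preserves the property, and call $e$ {\it free} if it does not. The final submatrix has determinant $\pm1$, so $|\Pi|\leq k$. Let $I$ and $J$ be the rows and columns of $\Pi$.

Let $e$ be free, and let $\Pi_e$ be the set of pivots chosen before it. The submatrix of $H$ on $\Pi_e\cup\{e\}$ has a second perfect matching $N_e$. This does not contain $e$, by the uniqueness of $\Pi_e$. So every cell of $N_e$ lies in a row of $I$ or a column of $J$. Let $S_e$ be the largest round number not exceeding $T_e$. Subtract $T_e-S_e$ from every cell of $\Pi_e\cup\{e\}$, and add it to every cell of $N_e$. This preserves all row and column sums. Let $T^*$ be the result of making these changes for all free cells.

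A free cell $e$ has $T^*_e\geq S_e$, with equality if it lies outside the rows $I$ and the columns $J$. A skipped cell loses nothing. A pivot $\pi$ loses only to the free cells $e$ that come after it. There are at most $L^2$ of these, and each has $T_e\leq T_\pi$, so by \eqref{round} the total loss is at most $T_\pi/2$. As $T^*_\pi$ is an integer, it is at least $1$. Put $S_e=1$ on the pivots and the skipped cells, and $S_e=0$ off the support of $T$. Then $U=T^*-S$ has the required properties.
\end{proof}

\begin{definition}
A {\it test} consists of a graph $\Gamma$ on the ports of $X$, a table $S$ with round entries, a set $I$ of at most $k$ rows, a set $J$ of at most $k$ columns, and vectors $\mathbf b\in\{0,\ldots,n\}^I$ and $\mathbf a\in\{0,\ldots,n\}^J$, which we extend by zeros. Let $\mathbf r$ and $\mathbf c$ be the vectors of row and column sums of $S$.

A factorization $P$ of $X$ {\it passes} the test if $\Gamma_P=\Gamma$ and there is a table with row sums $p-\mathbf r-\mathbf b$ and column sums $\mathbf a$. A factorization $Q$ of $\bar X$ {\it passes} the test if the union of $\Gamma$, $\Gamma_Q$ and the support of $S$ is linked, and there is a table with row sums $\mathbf b$ and column sums $q-\mathbf c-\mathbf a$.
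\end{definition}

\begin{lemma}\label{tests}
There are at most $f(k)\,n^{2k+1}$ tests, and $P$ fits $Q$ if and only if they pass a common test.
\end{lemma}
\begin{proof}
There are at most $\bigl((4L^2+1)(1+\log_2n)\bigr)^{L^2}\leq f(k)\,n$ choices for $S$, at most $(n+1)^{2k}$ for $\mathbf a$ and $\mathbf b$, and $f(k)$ for the rest.

If $P$ and $Q$ pass the same test, add $S$ to the two tables in the definition. The sum satisfies the conditions of Lemma~\ref{fit}. Conversely, suppose $P$ fits $Q$, and apply Lemma~\ref{rounding} to the table given by Lemma~\ref{fit}. Write $U=U'+U''$, where $U'$ is the part of $U$ in the columns $J$. Then $U''$ lies in the rows $I$. Let $\mathbf a$ be the column sums of $U'$, let $\mathbf b$ be the row sums of $U''$, and let $\Gamma=\Gamma_P$. The tables $U'$ and $U''$ show that $P$ and $Q$ pass this test.
\end{proof}

We also need a substitute for the product rule. As in \cite{Taylor}, we treat the paths of two factorizations as letters and arrange them into longer words.

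\begin{lemma}\label{merge}
Let $X$ be the disjoint union of nonempty sets $X_1$ and $X_2$ with $\rho_{\F_2}(X_i)\leq k$. Given a test for $X$ and factorizations $P_i$ of $X_i$, one can find in time $f(k)\,n^{O(1)}$ a factorization of $X$ that restricts to $P_1$ and $P_2$ and passes the test, or determine that there is none.
\end{lemma}
\begin{proof}
The {\it type} of a path of $P_i$ consists of $i$ and the classes of its first and last vertices with respect to the cut $(X_i,\bar X_i)$. There are at most $2\cdot4^k$ types. The types determine whether a path of $P_1$ may be followed by a path of $P_2$, and the reverse; this defines a digraph on the types. They also determine the ports of $X$ at the two ends of a path, because $\bar X\subseteq\bar X_i$. Up to permuting paths of equal type, a factorization with restrictions $P_1$ and $P_2$ is therefore a multiset of walks in this digraph that visits each type a prescribed number of times.

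For types $\alpha$ and $\beta$, let the integer unknown $m_{\alpha\beta}\geq0$ be the number of walks from $\alpha$ to $\beta$. For each arc $\gamma\gamma'$ of the digraph, let $x^{\alpha\beta}_{\gamma\gamma'}\geq0$ be the number of times these walks traverse it. If $m_{\alpha\beta}=0$, then $x^{\alpha\beta}$ must vanish. Otherwise, add $m_{\alpha\beta}$ auxiliary arcs from $\beta$ to $\alpha$ to the multigraph $x^{\alpha\beta}$. By Euler's theorem, the walks exist exactly when the resulting multigraph has equal in-degree and out-degree at every type and all its arcs lie in one component.

Try each of the $f(k)$ possibilities for which unknowns are nonzero. This decides the connectivity conditions and the graph $\Gamma_P$. The degree conditions, the numbers of visits and the vector $p$ are linear in the unknowns. Adding unknowns for the entries of the table required by the test, we obtain an integer program in $f(k)$ variables. Lenstra's algorithm \cite{Lenstra} solves it in time $f(k)\,n^{O(1)}$, and Euler tours turn a solution into a factorization.
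\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankwidth}]
Find a decomposition with $\rho_{\F_2}\leq k$ on every node by Theorem~\ref{os}. For each node $X\neq V$ we build a list $\mathcal L_X$ of at most $f(k)\,n^{2k+1}$ factorizations of $X$ with the following property: every factorization of $\bar X$ that fits some factorization of $X$ fits a member of $\mathcal L_X$. At a leaf we take the only factorization. If $X$ has children $X_1$ and $X_2$, we apply Lemma~\ref{merge} to every test for $X$ and every pair in $\mathcal L_{X_1}\times\mathcal L_{X_2}$. For each test that is passed at least once, we keep one factorization that passes it.

To check the property, let $Z$ be a Hamiltonian cycle whose restriction to $\bar X$ is $Q$. By the property of $\mathcal L_{X_1}$, there is a Hamiltonian cycle $Z'$ that has the same restriction to $\bar X_1$ as $Z$ and restricts on $X_1$ to some $P_1\in\mathcal L_{X_1}$. Likewise there is a Hamiltonian cycle $Z''$ that has the same restriction to $\bar X_2$ as $Z'$ and restricts on $X_2$ to some $P_2\in\mathcal L_{X_2}$. Then $Z''$ restricts to $P_1$, $P_2$ and $Q$. By Lemma~\ref{tests}, its restriction to $X$ and $Q$ pass a common test. So $\mathcal L_X$ has a member that passes this test, and by Lemma~\ref{tests} again that member fits $Q$.

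Finally, let $X_1$ and $X_2$ be the children of the root. The same two replacements show that $G$ is Hamiltonian if and only if a member of $\mathcal L_{X_1}$ fits a member of $\mathcal L_{X_2}$. We check each pair by Lemma~\ref{fit}, trying all supports for $T$ and solving an integer program in at most $L^2$ variables. At each node we solve at most $f(k)\,n^{6k+3}$ subproblems, each in time $f(k)\,n^{O(1)}$.
\end{proof}

\section{Questions and future directions}

Theorem~\ref{rankwidth} decides but does not count. Can Hamiltonian cycles be counted in time $f(k)\,n^{O(k)}$ on graphs of rank-width $k$, or does counting really depend on the rank over $\Q$? The function $f$ that our proof gives is at least doubly exponential, and it would be good to reduce it. In Lemma~\ref{paths} a closed cycle receives the weight $1-1$, and using more copies of the two kinds of variable would give it any fixed integer weight. Can the cycle covers with a prescribed number of cycles be counted in time $n^{O(k)}$ when that number is part of the input? Finally, we have made no attempt to find the best constants in the exponents.

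\end{document}
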